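\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sD}{\mathcal D}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\title{Exceptional groups as Tannaka groups\\ of del Pezzo surfaces}
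\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The $27$ lines on a cubic surface index the weights of the smallest representation of $E_6$, and one would like an explanation of this that does not pass through a root system. Half of such an explanation was given by Grojnowski and Shepherd-Barron [GS]; see also Davis [Da]. Starting from an elliptic curve and the simply connected group $G$ of type $E_l$, where $5\le l\le 8$ and $E_5=D_5$, they found the del Pezzo surfaces $S$ of degree $d=9-l$ as Springer fibres. They left open the other half, which is to construct $G$ from $S$ without using root data.

This paper gives such a construction over $\C$. In outline, the complement of the lines in $S$ carries local systems whose monodromy about each line is a transvection. Restrict one of them to an anticanonical curve $E$ and convolve it with itself, using the group law on $E$. The tensor category that it generates is the category of representations of $G$. We also classify these local systems: their moduli space is obtained from the minimal nilpotent orbit of $G$ by Hamiltonian reduction.

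We call a connection \emph{logarithmic} if locally it is $d-\sum A_j\,d\log f_j$ plus a holomorphic term, where the $f_j$ define the branches of the polar divisor and the $A_j$ are holomorphic. The restriction of $A_j$ to $f_j=0$ is the \emph{residue}.

\begin{definition}\label{def1}
Suppose that $2\le d\le 4$ and let $\sL$ be the set of lines on $S$. A \emph{transvection system} on $S$ is a flat logarithmic connection on a trivial bundle $U\otimes\sO_S$, with poles along the lines, whose residues $R_L$ have rank one and satisfy the following conditions.

\noindent (a) For $L,M\in\sL$, possibly equal, $R_LR_M=0$ if and only if $L$ meets $M$.

\noindent (b) The $R_L$ act irreducibly on $U$.
\end{definition}

Commuting nilpotent matrices of rank one have product zero. So, if the lines cross normally, (a) says only that the residues are nilpotent and that no product vanishes unless flatness forces it to.

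When $d=1$ the singular anticanonical curves are also rational curves of degree one, and they must be allowed as poles. Let $X\to S$ be the blow-up of the base point of $|-K_S|$, with exceptional curve $O$ and elliptic fibration $\pi:X\to\PP^1$. Let $\omega=\pi^*\sO(1)$ be the Hodge bundle, and let $\sL$ consist of the $240$ lines and $O$. \textbf{In degree $1$ we assume that $S$ is general}, in the sense that the singular fibres $N_1,\dots,N_{12}$ of $\pi$ are nodal and no two lines meet on $N_1$.

\begin{definition}\label{def2}
Suppose that $d=1$. A \emph{transvection system} on $S$ is a flat logarithmic connection, with poles along the members of $\sL$ and the $N_i$, on a bundle $\sU$ over $X$ that has a filtration $\sU^1\subset\sU^0\subset\sU$ with graded pieces $\omega$, $U\otimes\sO_X$, $\omega^{-1}$, in that order. The residues along the lines and the $N_i$ are to be nilpotent of rank one, and the residue along $O$ is to have rank at most $8$. Where $L\in\sL$ meets $N_i$ the two residues are to annihilate each other. Finally, the endomorphisms $R_L$ of $U$ induced by the residues $\Res_L$, for $L\in\sL$, are to satisfy (a) and (b).
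\end{definition}

Here $\Res_L$ preserves the filtration automatically, since on $L\cong\PP^1$ it is the Harder--Narasimhan filtration. The pieces $\omega^{\pm1}$ are those of the Gauss--Manin connection of $\pi$.

A transvection system gives rise to the following objects:

\noindent (1) the vector space $V=\bigoplus_{L\in\sL}V_L$, where $V_L$ is the image of $R_L$;

\noindent (2) the \emph{residue matrix} $x\in\operatorname{End}V$, whose block $V_M\to V_L$ is the restriction of $R_L$;

\noindent (3) an action on $V$ of $\ft=K_S^\perp\subset\Pic S\otimes\C$, in which $h$ acts on $V_L$ as the scalar $-h\cdot L$;

\noindent (4) for a smooth anticanonical curve $E$, the $\sD_E$-module $\sN$ that is the minimal extension of the restriction of the system to $E$.

Choose the origin of $E$ so that $-K_S|_E\sim d[0]$. Regular holonomic $\sD_E$-modules, modulo flat bundles, form a neutral Tannakian category under convolution [Ka], [KW]. So $\sN$ has a Tannaka group.

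\begin{theorem}\label{main}
Let $S$ be a smooth complex del Pezzo surface of degree $d=9-l=4,3,2$ or $1$, general if $d=1$.

\noindent (1) Transvection systems on $S$ exist. They all have rank $4$, $6$, $12$ or $60$, respectively.

\noindent (2) For every transvection system the Lie algebra $\fg$ generated by $\ft$ and $x$ is simple of type $E_l$, with Cartan subalgebra $\ft$, and $V$ is irreducible of dimension $16$, $27$, $56$ or $248$. The connected group $G\subset GL(V)$ with Lie algebra $\fg$ is simply connected.

\noindent (3) For every transvection system, and for general $E$, the Tannaka group of $\sN$ is $G$, and $\sN$ corresponds to $V$.

\noindent (4) Let $T\subset G$ be the torus with Lie algebra $\ft$. Let $\OO^\circ$ be the set of elements of the minimal nilpotent orbit $\OO\subset\fg$ whose $\ft$-component is zero and whose root components are all non-zero. Then taking the residue matrix is a bijection from the set of isomorphism classes of transvection systems to $\OO^\circ/T$. This is a smooth variety of dimension $4$, $10$, $20$ or $42$.
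\end{theorem}

Neither the definitions nor the two constructions of $G$ mention roots, a Dynkin diagram or a choice of signs, and the definitions do not prescribe the rank. Roots appear in the proofs, where they serve to recognize the group.

When $d\ge2$ and the lines cross normally we also show that transvection systems fill out an open subset of a character variety of the complement of the lines, and we find the differential equations that govern them as $S$ varies (Theorem \ref{iso}).

The heart of the paper is Theorem \ref{crux}, which shows that the residue theorem on $S$ forces the weight components of $x$ to close up into a Lie algebra. The link with convolution is made in Section \ref{conv}, by computing a Fourier--Mukai transform. Existence is elementary when $d\ge2$; when $d=1$ it depends on this transform and is proved in Section \ref{one}.

Earlier work on groups and del Pezzo surfaces either takes $G$ as given, as do Friedman and Morgan [FM] and Serganova and Skorobogatov [SS], or builds $\fg$ from the root lattice and a central extension of it, as do Lurie [Lu], Leung and Zhang [LZ] and Thorne [Th]. That exceptional groups can arise from convolution was found by Katz [Ka], for $G_2$, and by Kr\"amer [Kr], who obtained $E_6$ from cubic threefolds; see also [KLM]. Connections with poles along the lines are known in degree $5$, where Appell's system $F_1$ is one, and in degree $4$, where Donagi and Pantev [DP] construct them as Hecke eigensheaves. We know of no previous construction of our systems in degree at most $3$.

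Several of our tools are borrowed. The passage from $(R_L)$ to $x$ is that of Harnad duality [Ha], and the modification in Section \ref{conv} is modelled on the ADHM description of one instanton. The operator $A$ in Section \ref{fam} is the usual one of elliptic isomonodromy [Ta], [LOZ], equation \eqref{flow} is an elliptic form of the equation studied by Boalch [Bo], and the functions in Lemma \ref{units} go back to Coble (see [HKT]).

\section{Lines and residues}

Let $(\ ,\ )$ be the negative of the intersection form on $\ft$, let $Q=\ft\cap\Pic S$ and let $\Phi\subset Q$ be the set of roots. The \emph{weight} $\mu_L$ of a line $L$ is the orthogonal projection of its class to $\ft$, and $\mu_O=0$. We index by weights, so that $h\in\ft$ acts on $V_\mu$ as $(h,\mu)$. We use the following standard facts [Ma], [Sh].

\noindent (i) $|\mu_L-\mu_M|^2=2+2L\cdot M$. So $L$ and $M$ are disjoint if and only if $\mu_L-\mu_M\in\Phi$, and every root arises in this way.

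\noindent (ii) If $d\ge2$ the weights are those of a minuscule representation, and a given line meets at most one other with multiplicity at least $2$. If $d=1$ the weights are $0$ and the roots. In that case the sections $C_h$ of $\pi$ are indexed by $h\in Q$, compatibly with the group law, and $C_h\cdot C_{h'}=\frac12|h-h'|^2-1$.

\noindent (iii) For $\alpha\in\Phi$, the set $\Lambda_\alpha$ of weights $\mu$ with $(\mu,\alpha)=-1$ has $4$, $6$, $12$ or $56$ elements. It is one orbit of the Weyl group of $\Phi\cap\alpha^\perp$, which is of type $A_1+A_3$, $A_5$, $D_6$ or $E_7$.

Fix a transvection system. Let $I:V\to U$ be the sum map, let $J=(R_L):U\to V$ and let $P_L$ be the projection of $V$ onto $V_L$. Then $x=JI$ and $R_L=IP_LJ$. By (b), $I$ is surjective and $J$ is injective, so that
\begin{equation}\label{recover}
(U,(R_L))\cong(xV,(xP_L)).
\end{equation}
By (a), the block $x_{\nu\mu}:V_\mu\to V_\nu$ is non-zero exactly when $\nu-\mu\in\Phi$. So $x=\sum_{\alpha\in\Phi}x_\alpha$, where $x_\alpha$ has weight $\alpha$.

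For $\mu\ne0$ write $R_\mu=u_\mu\otimes v_\mu$, with $u_\mu\in U$ and $v_\mu\in U^*$, and use $u_\mu$ as a basis of $V_\mu$. For non-zero weights $\mu,\nu$ the products $x_{\nu\rho}x_{\rho\mu}=v_\nu R_\rho u_\mu$ and their sum $y_{\nu\mu}=(x^2)_{\nu\mu}$ are then numbers.

\begin{proposition}\label{equations}
For all non-zero weights $\mu$ and $\nu$,
\begin{equation}\label{basic}
\sum_\rho x_{\nu\rho}x_{\rho\mu}\,(2\rho-\mu-\nu)=0.
\end{equation}
If $d\ge2$ then $x^2=0$ and $x\ft x=0$. If $d=1$ then the matrix $(y_{\nu\mu})$ has rank at most one.
\end{proposition}

\begin{proof}
Suppose that $d\ge2$. The residue theorem on curves in $S$ gives $\sum_L(C\cdot L)R_L=0$ for all $C\in\Pic S$. That is, $IJ=0$ and $I\ft J=0$, and everything follows.

Suppose that $d=1$. We shall apply the residue theorem on the sections of $\pi$, and for this we need to split the filtration over them in a coherent way.

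Since $R^1\pi_*\sO_X=\sO(-1)$, the space $H^1(X,\omega)$ is a line. Let $X^\natural\to X$ be a non-trivial $\omega$-torsor. The classes of the extensions $\sU^0$ and $\sU/\sU^1$ are then given by elements $\phi\in U^*$ and $p\in U$. So over $X^\natural$ there are splittings $\iota_s:U\to\sU^0$ and $\varpi_s:\sU/\sU^1\to U$, for $s\in X^\natural$, such that
\[
\iota_{s+r}=\iota_s+r\phi,\qquad \varpi_{s+r}=\varpi_s+p\,r\varepsilon\qquad(r\in\omega),
\]
where $\varepsilon:\sU\to\omega^{-1}$ is the projection.

On the normalization of $N_i$ both $\sU$ and $X^\natural$ are trivial. So the residue $\kappa_i$ along $N_i$ is constant there, and $\iota_s$ and $\varpi_s$ depend only on the fibre coordinate of $s$. This coordinate lies in the line $\omega_i=H^0(N_i,\omega)$.

Translations act trivially on $H^1(X,\omega)$, so they lift to $X^\natural$, and each lift adds a constant to the fibre coordinate over $N_i$. Lift the translations by a basis of $Q$, and apply ordered products of their powers to a lift of $O$. We get a lift to $X^\natural$ of each $C_h$, and so splittings $\iota_h,\varpi_h$ over $C_h$. With suitable origins, the fibre coordinates of this lift form a vector $r(h)\in\bigoplus\omega_i$ that is \emph{linear} in $h$. Give $\bigoplus\omega_i$ the symmetric form $\langle a,b\rangle=\sum_i a_i\varepsilon\kappa_i(b_i)$.

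Fix roots $\mu$ and $\nu$. The image of $\Res_\mu$ contains a section $\iota_\mu u_\mu+\ell$, where $\ell\in H^0(\omega)$, and this is killed by every $\kappa_i$. Dually, some $v_\nu\varpi_\nu+\ell'\varepsilon$ vanishes on the image of every $\kappa_i$. Hence
\[
\kappa_i\iota_hu_\mu=\kappa_i(b_i),\qquad v_\nu\varpi_h\kappa_i=a_i\varepsilon\kappa_i,
\]
where $b=\phi(u_\mu)r(h-\mu)-\ell$ and $a=v_\nu(p)r(h-\nu)-\ell'$.

Suppose that $h$ is not a weight and that $\ell_1,\ell_2\in H^0(\omega)$. The $1$-forms $\ell_1\varepsilon\nabla\ell_2$, $\ell_1\varepsilon\nabla(\iota_hu_\mu)$ and $v_\nu\varpi_h\nabla\ell_2$ on $C_h$ have poles only on the $N_i$, since the other residues preserve the filtration. So
\[
\langle\ell_1,\ell_2\rangle=\langle\ell_1,b\rangle=\langle a,\ell_2\rangle=0,
\]
and $\ell,\ell'$ contribute nothing to $\langle a,b\rangle$. The residue theorem for $v_\nu\varpi_h\nabla(\iota_hu_\mu)$ now reads
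\[
\sum_\rho\left(\tfrac12|h-\rho|^2-1\right)x_{\nu\rho}x_{\rho\mu}
=-v_\nu(p)\phi(u_\mu)\,\langle r(h-\nu),r(h-\mu)\rangle .
\]
This holds for all but finitely many $h\in Q$, and so is an identity of polynomials. Its quadratic terms give
\[
\tfrac12y_{\nu\mu}(h,h')=-v_\nu(p)\phi(u_\mu)\langle r(h),r(h')\rangle,
\]
so that $(y_{\nu\mu})$ has rank at most one. Its linear terms then give \eqref{basic}.
\end{proof}

\section{The Lie algebra of a transvection system}

\begin{theorem}\label{crux}
The space $\fg=\ft\oplus\bigoplus_{\alpha\in\Phi}\C x_\alpha$ is a simple Lie algebra with root system $\Phi$. The representation $V$ is irreducible, and $x\in\OO^\circ$.
\end{theorem}

\begin{proof}
Grouping the terms of \eqref{basic} according to $\gamma=\nu-\mu$ gives
\begin{equation}\label{pairs}
\sum_{\{\alpha,\beta\}:\ \alpha+\beta=\gamma}[x_\alpha,x_\beta]\otimes(\alpha-\beta)=0.
\end{equation}
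This holds for all $\gamma$ if $d\ge2$. If $d=1$ it holds when $|\gamma|^2\ge4$, since then no block of weight $\gamma$ begins or ends at $V_0$.

\begin{lemma}\label{commute}
If $(\alpha,\beta)\ge0$ then $[x_\alpha,x_\beta]=0$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\neq\beta$ and that $\{\alpha',\beta'\}$ is another pair of roots with the same sum $\gamma$. Then $(\alpha',\alpha)+(\alpha',\beta)=\frac12|\gamma|^2=2+(\alpha,\beta)$, and each term on the left is at most $1$. So if $(\alpha,\beta)=1$ there is no such pair, while if $(\alpha,\beta)=0$ then $\alpha'-\beta'$ is orthogonal to $\alpha-\beta$. In both cases the vectors $\alpha-\beta$ in \eqref{pairs} are linearly independent.
\end{proof}

\begin{lemma}\label{sl2}
$[x_\alpha,x_{-\alpha}]=c_\alpha\alpha\in\ft$, where $c_\alpha\ne0$. If $d=1$ there is an identification $V_0=\ft$ under which $x_{0\mu}$ has image $\C\mu$ and $x_{\mu0}$ has kernel $\mu^\perp$.
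\end{lemma}

\begin{proof}
For $\mu\in\Lambda_\alpha$ the operator $[x_\alpha,x_{-\alpha}]$ acts on $V_{\mu+\alpha}$ and on $V_\mu$ as $\pm x_{\mu,\mu+\alpha}x_{\mu+\alpha,\mu}$. It commutes with $x_\beta$ whenever $\beta\perp\alpha$. By (iii) this product is therefore a non-zero number $c_\alpha=c_{-\alpha}$ that is independent of $\mu$. The operator vanishes on $V_\mu$ if $\mu\ne0$ and $(\mu,\alpha)=0$. This proves the lemma if $d\ge2$.

If $d=1$ it remains to consider $V_{\pm\alpha}$ and $V_0$. Write $y_{\nu\mu}=-2p_\nu p'_\mu$ and pair \eqref{basic} with $\mu+\nu$. Every non-zero $\rho$ that contributes has $(\rho,\mu)=(\rho,\nu)=1$, so we get
\begin{equation}\label{gram}
x_{\nu0}x_{0\mu}=-\tfrac12(\mu,\nu)y_{\nu\mu}=(\mu,\nu)p_\nu p'_\mu .
\end{equation}
If $(\mu,\nu)=-1$ then only $\rho=0$ and $\rho=\mu+\nu$ contribute, and
\begin{equation}\label{hexagon}
x_{\nu0}x_{0\mu}=x_{\nu,\mu+\nu}\,x_{\mu+\nu,\mu}\ne0.
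\end{equation}
So no $p_\nu$ or $p'_\mu$ vanishes, and the matrix \eqref{gram} has rank $8$. Since $\dim V_0\le8$ we can identify $V_0$ with $\ft$ in such a way that $x_{0\mu}=p'_\mu\mu$ and $x_{\nu0}=p_\nu(\nu,\cdot)$.

Put $n_\mu=p_\mu p'_\mu$. Then $[x_\alpha,x_{-\alpha}]$ is $\pm2n_{\pm\alpha}$ on $V_{\pm\alpha}$ and is $(n_{-\alpha}-n_\alpha)(\alpha,\cdot)\alpha$ on $V_0$. So we must show that $n_\mu=c_\mu$.

Let $B=\sum_{\alpha>0}c_\alpha(\alpha,\cdot)\alpha$. The case $\nu=\mu$ of \eqref{basic} says that $B\mu=2(c_\mu-n_\mu)\mu$. Since every root is an eigenvector, $B$ is a scalar $2s$, and $n_\mu=c_\mu-s$. Multiplying \eqref{hexagon} by the same equation with $\mu$ and $\nu$ interchanged gives $n_\mu n_\nu=c_\mu c_\nu$. If $s\ne0$ it follows that $c_\mu+c_\nu=s$ whenever $(\mu,\nu)=-1$. Applied to three roots with sum zero, this gives $c_\mu=s/2$ for all $\mu$. Taking the trace of $B$ then gives $120s=16s$. So $s=0$.
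\end{proof}

\begin{lemma}\label{close}
If $\alpha+\beta=\gamma$ is a root then $[x_\alpha,x_\beta]\in\C x_\gamma$.
\end{lemma}

\begin{proof}
Suppose first that $d\ge2$. List the pairs $\{\alpha_i,\beta_i\}$ with sum $\gamma$ and put $w_i=\alpha_i-\beta_i$. These vectors span $\gamma^\perp$. They satisfy $|w_i|^2=6$ and $(w_i,w_j)=\pm2$ for $i\ne j$, because $(\alpha_j,\alpha_i)$ and $(\alpha_j,\beta_i)$ are $0$ and $1$ in some order. For $\mu\in\Lambda_\gamma$ we have $(\mu,w_i)=\pm1$, and we define $f_i(\mu)$ by $[x_{\alpha_i},x_{\beta_i}]=f_i(\mu)x_\gamma$ on $V_\mu$.

Suppose that distinct $\mu,\mu'\in\Lambda_\gamma$ have the same product with $w_i$, say $(\mu,\alpha_i)=(\mu',\alpha_i)=-1$. Then $\mu-\mu'$ is a root, since otherwise both $\mu+\gamma$ and $\mu+\alpha_i$ would be weights at squared distance at least $6$ from $\mu'$, contrary to (ii). By Lemma \ref{commute}, $x_{\mu-\mu'}$ commutes with $x_{\alpha_i}$, $x_{\beta_i}$ and $x_\gamma$, so that $f_i(\mu)=f_i(\mu')$. Therefore
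\[
f_i(\mu)=s_i+t_i(\mu,w_i)
\]
for some constants $s_i,t_i$, and we must show that $t_i=0$.

By \eqref{pairs} the symmetric operator $B=\sum t_i(w_i,\cdot)w_i$ kills all differences of elements of $\Lambda_\gamma$. If $l=6$ or $7$ these span $\gamma^\perp$, and $B=0$. If $l=5$ they span the $A_3$ factor, so $B$ is a multiple of $(\delta,\cdot)\delta$, where $\delta$ is a root of the $A_1$ factor; also $(w_j,\delta)=\pm2$ for all $j$. In every case $(Bw_j,w_j)=32t_j+4\sum t_i$ is independent of $j$, so that the $t_j$ have a common value $t$. If $t\ne0$ then $B$ is injective on $\gamma^\perp$, which it is not.

Now suppose that $d=1$, and put $z=[x_\alpha,x_\beta]$. Let $v$ span $V_{-\gamma}$, and write $x_\alpha x_\beta v=k\alpha$ and $x_\beta x_\alpha v=k'\beta$ in $V_0$. The previous lemmas give
\[
x_{-\alpha}x_\alpha x_\beta v=2c_\alpha x_\beta v,\qquad x_{-\alpha}x_\beta x_\alpha v=c_\alpha x_\beta v.
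\]
Hence $(\alpha,k\alpha)=2(\alpha,k'\beta)$, so that $k'=-k$ and $zv=k\gamma$. Therefore some $z'=z-cx_\gamma$ kills $v$.

Moreover $z'$ commutes with every $x_\delta$ such that $(\delta,\gamma)=1$. For $\delta\ne\alpha,\beta$ this is Lemma \ref{commute}. For $\delta=\alpha$ we also need $[x_\alpha,z]=0$, which holds because $x_\beta$ is a lowest weight vector of weight $-1$ for the copy of $\mathfrak{sl}_2$ generated by $x_{\pm\alpha}$; similarly for $\beta$. Applying these $x_\delta$ to $v$ gives every $V_\mu$ with $\mu\in\Lambda_\gamma$, and applying them again gives $V_0$. An operator of weight $\gamma$ vanishes on all the remaining weight spaces, so $z'=0$.
\end{proof}

So $\fg$ is a Lie algebra. An abelian ideal is a sum of weight spaces and contains no $x_\alpha$, by Lemma \ref{sl2}. It therefore lies in $\ft$ and commutes with all $x_\alpha$, so is zero. Thus $\fg$ is simple, with root system $\Phi$. The character of $V$ is that of a minuscule representation or of the adjoint representation, so $V$ is irreducible.

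Recall that a non-zero element $x$ lies in $\OO$ if and only if $[x,[x,\fg]]\subset\C x$, and that then
\begin{equation}\label{extremal}
[x,[x,y]]=-2(x,y)x\qquad(y\in\fg)
\end{equation}
for the invariant form that extends $(\ ,\ )$; see [CSUW].

Suppose that $d\ge2$ and that $y\in[x,[x,\fg]]=x\fg x$. Write $y=h+\sum k_\alpha x_\alpha$. Since $yx=0$ and $y\ft x=0$, we have $\sum_\rho k_{\nu-\rho}x_{\nu\rho}x_{\rho\mu}(2\rho-\mu-\nu)=0$ when $|\nu-\mu|^2=4$. By Lemma \ref{commute} and its proof, $k_\alpha=k_\beta$ whenever $\alpha\perp\beta$ and there are weights $\mu$, $\mu+\alpha$, $\mu+\beta$, $\mu+\alpha+\beta$. Now $\Lambda_\alpha$ contains three weights whose differences are roots, so $k$ is constant on a subsystem of type $A_2$. All such subsystems are conjugate, so this applies to each of them, and $k$ is constant. Then $h=y-kx$ has square zero, so $y=kx$.

Suppose that $d=1$, and identify $V$ with $\fg$. The quadratic equations \eqref{extremal} of $\OO$ are the entries of the symmetric form $\Psi(y,y')=([x,[x,y]],y')+2(x,y)(x,y')$. In the adjoint representation the term $x_{\nu0}x_{0\mu}$ contributes $(\mu,\nu)(x,x_\mu)(x,x_{-\nu})$ to $([x,[x,x_\mu]],x_{-\nu})$. So \eqref{gram} shows that $\Psi(x_\mu,x_{-\nu})=0$ when $(\mu,\nu)\ne0$. Both summands of $\Psi$ are, on root vectors, matrices of rank one with no zero entry. The ratio of their entries therefore has the form $f(\mu)f'(\nu)$, and it equals $-1$ when $(\mu,\nu)\ne0$. Since $\Phi$ is irreducible it is $-1$ always, so $\Psi$ vanishes on $\ft^\perp\times\ft^\perp$. Also, for $h\in\ft$ the element $[x,[x,h]]$ of $\fg$ has all its blocks between root spaces equal to zero, by \eqref{basic}, and so it is zero. Thus $\Psi(\ft,\fg)=0$ as well, and $\Psi=0$.

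This completes the proof of Theorem \ref{crux}.
\end{proof}

Since the $x_\alpha$ have distinct weights, $\fg$ is generated by $\ft$ and $x$. The weights of $V$ generate the weight lattice, so $G$ is simply connected. This proves Theorem \ref{main}(2).

\section{The minimal orbit and surfaces of degree at least two}

From now on fix a simple Lie algebra $\fg\supset\ft$ with root system $\Phi$, its simply connected group $G$ and its representation $V$. By Theorem \ref{crux} every transvection system determines an element of $\OO^\circ$. This is well defined up to automorphisms of $\fg$ that fix $\ft$ pointwise, that is, up to $T$. By \eqref{recover} its class determines $(U,(R_L))$. Also $\dim U$ is the rank on $V$ of a root vector, which is $4$, $6$, $12$ or $58$.

Conversely, if $x\in\OO^\circ$ then $x_{\nu\mu}\ne0$ exactly when $\nu-\mu\in\Phi$. So the operators $R_\mu=xP_\mu$ on $U=xV$ satisfy (a), and have rank one for $\mu\ne0$. They also satisfy (b). Indeed, if $U'\subset U$ is invariant and non-zero then $\sum_\mu P_\mu U'$ is stable under $\ft$ and $x$, so equals $V$, and then $U'\supset xV$.

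\begin{lemma}\label{nonempty}
$\OO^\circ/T$ is non-empty and smooth, of dimension $\dim\OO-2l$.
\end{lemma}

\begin{proof}
Let $\fk\subset\ft^\perp$ be the fixed algebra of a Chevalley involution. It meets a root subalgebra of type $D_4$ in $\mathfrak{so}_4\oplus\mathfrak{so}_4$. This has full rank in $\mathfrak{so}_8$, so contains an element of $\OO$. The orbit of that element under the connected group of $\fk$ is irreducible and spans a non-zero ideal of $\fk$. So it is enough to see that no root component vanishes on such an ideal. For $l\ge6$ this holds because $\fk$, which is $\mathfrak{sp}_8$, $\mathfrak{sl}_8$ or $\mathfrak{so}_{16}$, is simple. For $l=5$ the two simple ideals are spanned by the elements $(e_i+\epsilon e_{-i})\wedge(e_j+\epsilon e_{-j})$ of $\mathfrak{so}_{10}$, where $\epsilon=\pm1$ is fixed, and again it is clear.

The projection $\OO\to\ft$ is the moment map for $T$, whose stabilizers on $\OO^\circ$ are finite. So $\OO^\circ$ is smooth of codimension $l$ in $\OO$. Fixing the simple root components gives a slice to the action.
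\end{proof}

\begin{proposition}\label{exist}
If $d\ge2$ then every $x\in\OO^\circ$ is the residue matrix of a unique transvection system.
\end{proposition}

\begin{proof}
Since $V$ is minuscule, $x^2=0$. By \eqref{extremal}, $-2xhx=[x,[x,h]]=0$ for $h\in\ft$. Hence $\sum R_L\otimes[L]=0$ in $\operatorname{End}U\otimes\Pic S$. So, if $s_L$ is an equation of $L$, then
\[
\Omega=\sum_L R_L\,d\log s_L
\]
is a closed $1$-form on $S$, being a combination of logarithmic derivatives of rational functions. It is the only form with these residues.

By (a), only pairs of disjoint lines contribute to $\Omega\wedge\Omega$. So the residue of this $2$-form along any line is a holomorphic $1$-form on $\PP^1$, and vanishes. Then $\Omega\wedge\Omega$ is holomorphic on $S$, and vanishes too. So $d-\Omega$ is flat.
\end{proof}

This proves parts (1) and (4) of Theorem \ref{main} when $d\ge2$.

\section{Convolution on an anticanonical curve}\label{conv}

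Fix $x\in\OO^\circ$ and write $E=\C/(2\pi i\Z+\tau\Z)$, where $q=e^\tau$ and $|q|<1$. Restriction to $E$ gives a homomorphism from the weight lattice $\Pic S/\Z K_S$ to $E$ that takes $\mu_L$ to $L\cap E$. Lift it to $a\in\ft$ and put $a_\mu=(a,\mu)$. By (i), $a_\alpha$ is not a period for any root $\alpha$.

We call $E$ \emph{general} if the points $a_\alpha\in E$ are distinct. This holds for all but finitely many members of a general anticanonical pencil. For every member of such a pencil is integral, so a class in $Q$ that is trivial on the generic member pulls back to a multiple of the fibre; it then has square zero, and is zero.

Let $\theta$ be the odd theta function with $\theta'(0)=1$, and put
\[
F(z,u)=\frac{\theta(z+u)}{\theta(z)\theta(u)}=\frac1u+\sum_{k\ge0}F_k(z)u^k.
\]
We recall that $F(z,u+\tau)=e^{-z}F(z,u)$, that $F-1/z-1/u$ is holomorphic at the origin and that $F_k(-z)=(-1)^{k+1}F_k(z)$. Also $F_0=\theta'/\theta$ and, by the heat equation, $F_1-\partial_\tau\log\theta$ is independent of $z$. Finally, $F$ is holomorphic at $q=0$, where it equals $c(z)+c(u)$ with $c(u)=\frac12\coth(u/2)$.

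The universal vector extension $E^\natural$ is the quotient of $\C^2$, with coordinates $(u,\xi)$, by $(2\pi i,0)$ and $(\tau,1)$. Let $Z\subset E^\natural$ be the fibre $u=0$; its complement is affine. For a representation $W$ of $G$ and $z\in\C$, let $\Gamma_z(W)$ be the space of $W$-valued polynomials $f$ in $\xi$, whose coefficients are meromorphic in $u$ with poles only at periods, such that
\[
f(u+2\pi i,\xi)=f(u,\xi),\qquad f(u+\tau,\xi+1)=e^{a-z}f(u,\xi).
\]
These are the sections over $E^\natural-Z$ of $\sV_W^0\otimes\sP_z$, where $\sV^0_W$ is associated to the $T$-bundle defined by $a$, and $\sP$ is the Poincar\'e bundle on $E\times E^\natural$. The universal connection on $\sP$ is $\partial_z+\xi$.

Now put
\[
g=\exp(x/\xi u).
\]
Let $\sV_W$ be the vector bundle on $E^\natural$ that agrees with $\sV_W^0$ off $Z$, and whose sections at the generic point of $Z$ are those $f$ for which $gf$ is regular at $u=0$. A vector bundle on a smooth surface is determined in codimension one, so $W\mapsto\sV_W$ is a tensor functor.

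\begin{lemma}\label{sections}
If $E$ is general and $W^G=0$ then $H^0(\sV_W\otimes\sP_z)=0$ for all $z$.
\end{lemma}

\begin{proof}
Suppose that $f=\sum_{k\le n}f_k(u)\xi^k$ is a section and that $f_n\ne0$. The leading term of $gf$ shows that $f_n$ is entire. So $f_n=\sum e^{k_\mu u}w_\mu$, summed over the weights $\mu$ of $W$ such that $a_\mu-z\in k_\mu\tau+2\pi i\Z$ for some integer $k_\mu$. Put $w=\sum w_\mu$. The polar part of $f_{n-1}$ is $-xw/u$. This has no component in these weights, since no $a_\alpha$ is a period. So $\varphi=e^{-k_\mu u}(f_{n-1})_\mu$ is entire, has period $2\pi i$ and satisfies $\varphi(u+\tau)=\varphi(u)-nw_\mu$. Such a function is constant, so $n=0$. Then $xw=0$.

The vectors $x_\alpha w$ lie in disjoint sets of weights, because $E$ is general. So they all vanish, and $w\in W^G=0$, a contradiction.
\end{proof}

Next we compute the cohomology of $\sV_V\otimes\sP_z$. Let $\sK=u^{-1}V[u^{-1},\xi^{\pm1}]$ be the space of polar parts at $u=0$, and split it as $\sK_{\ge0}\oplus\sK_{<0}$ by degree in $\xi$. For $f\in V((u))[\xi]$ let $[f]\in\sK$ be the polar part of $gf$, and let $\sK'$ be the space of all the $[f]$. Then $R\Gamma(\sV_V\otimes\sP_z)$ is the complex $\Gamma\to\sK'$, $f\mapsto[f]$, where $\Gamma=\Gamma_z(V)$. Put $\sW=\sK'\cap\sK_{<0}$.

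\begin{lemma}\label{W}
If no $z-a_\mu$ is a period then $\Gamma\to\sK'$ is injective and $\sK'=[\Gamma]\oplus\sW$. The space $\sW$ is spanned by the elements
\[
[v]=\frac{xv}{\xi u}+\frac{x^2v}{2\xi^2u^2},\qquad \frac{x^2v}{\xi^2u},\qquad\frac{x^2v}{\xi u^2}\qquad(v\in V).
\]
\end{lemma}

\begin{proof}
A non-trivial line bundle of degree zero on $E$ has no cohomology, and $g=1+O(\xi^{-1})$. Filtering by degree in $\xi$, we see that $\Gamma\to\sK/\sK_{<0}$ is bijective. This gives the first statement.

In the same way $\sK'=[\sK_{\ge0}]\oplus\sW$. Since $x^3=0$, the quotient $\sK'/[\sK_{\ge0}]$ is spanned by the classes of $[v]$, of $[\xi^iuv]=\xi^{i-2}x^2v/2u$ for $i\ge0$, and of $[\xi^iv-\xi^{i-1}xv/u]=-\xi^{i-2}x^2v/2u^2$ for $i\ge1$. Those with $i\ge2$ lie in $[\sK_{\ge0}]$ and the rest lie in $\sW$. Finally, $x^2v/\xi u=[xv]$.
\end{proof}

For $w\in\sW$ write the coefficient of $\xi^{-1}$ as $\psi/u+\psi'/u^2$. The element of $\Gamma$ with this polar part is
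\[
\hat w=\sum_\mu\bigl(F(z-a_\mu,u)P_\mu\psi-\partial_uF(z-a_\mu,u)P_\mu\psi'\bigr).
\]
So in the frame $\sW$ the connection induced by $\partial_z+\xi$ on $\sK'/[\Gamma]$ is
\begin{equation}\label{relative}
\nabla_zw=\xi w-[\hat w].
\end{equation}
This has simple poles at the $a_\mu$. If $d\ge2$ then $\sW=U/\xi u$, and \eqref{relative} becomes $d-\sum R_\mu\,d\log\theta(z-a_\mu)$. By Abel's theorem this is the restriction to $E$ of the system of Proposition \ref{exist}.

By the theorem of Laumon [La] and Rothstein [Ro], the functor $\mathcal F\mapsto R\,\mathrm{pr}_{1*}(\sP\otimes\mathcal F)[1]$ is an equivalence $D^b_{coh}(\sO_{E^\natural})\to D^b_{coh}(\sD_E)$ that takes tensor products to convolutions. It takes $\sP_{-z}$ to the module $\delta_z$ supported at $z$, and structure sheaves of points to flat line bundles shifted by $[1]$. If the transform of a vector bundle is holonomic then it is a single module [Sc]. Let $\sN_W$ be the transform of $\sV_W$.

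\begin{theorem}\label{tannaka}
Suppose that $E$ is general. Then $\sN_V$ is simple and is the minimal extension of the connection \eqref{relative}. Its Tannaka group is $G$, acting through $V$.
\end{theorem}

\begin{proof}
Off the points $a_\mu$ the coherent complex $\sN_V$ is the connection \eqref{relative}. So it is regular holonomic, and is a single module. By Lemma \ref{sections} for $V$ and $V^*$, no $\delta_z$ is a submodule or a quotient of it. So it is the minimal extension.

Every irreducible $W$ is a summand of a tensor power of $V$. So $W\mapsto\sN_W$ is a tensor functor to the Tannakian category generated by $\sN_V$, and it embeds the Tannaka group $H$ in $G$. By Chevalley's theorem $H$ is the stabilizer of a line in some $W$. The objects of dimension one are the $\delta_z$ [KW, \S10], so this line is a subobject $\delta_z$ of $\sN_W$, modulo flat bundles. It gives a map $\sP_{-z}\to\sV_W$ outside a finite set, and so everywhere. By Lemma \ref{sections} this map lands in the summand belonging to $W^G$. So the line is fixed by $G$, and $H=G$.

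In particular $\sN_V$ is simple modulo flat bundles. No flat line bundle is a submodule or a quotient of it, since $\sV_V$ is locally free. So it is simple.
\end{proof}

This proves Theorem \ref{main}(3) when $d\ge2$.

\begin{remark}
The $T$-bundle that we have modified is the period point of the pair $(S,E)$. It is over this point that $S$ appears in the family of Springer fibres of [GS]. In this sense the two constructions are inverse to each other.
\end{remark}

\section{Families of anticanonical curves}\label{fam}

Suppose now that $\tau$, $a$ and $x\in\OO^\circ$ depend holomorphically on one parameter $t$, and consider the equation
\begin{equation}\label{flow}
dx=[x,m],\qquad m=\sum_{\alpha\in\Phi}x_\alpha\,d\log\theta(a_\alpha).
\end{equation}
Its flow preserves $\OO$. It also preserves the vanishing of the $\ft$-component, since $d\log\theta(a_\alpha)$ is even in $\alpha$. Define
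\[
D_0=d+\xi(dz-da+d\tau\,\partial_u),\qquad
A=\sum_{\alpha}x_\alpha\,(d\tau\,\partial_u-da_\alpha)F(-a_\alpha,u),
\]
where $d$ is the derivative in $z$ and $t$, and put $D=D_0+A$.

\begin{proposition}\label{lax}
If \eqref{flow} holds then $gDg^{-1}=D_0+\tilde A$, where $\tilde A$ is regular at $u=0$ and polynomial in $\xi^{-1}$. So $D$ induces a flat connection on $\sK'/[\Gamma]$, in the variables $z$ and $t$, that extends \eqref{relative}.
\end{proposition}

\begin{proof}
By the properties of $F$,
\[
A=-\frac{x\,d\tau}{u^2}+\frac{[x,da]}u+A_0+A_1u+\cdots,
\]
where $A_0-m$ is a multiple of $x$. The coefficient of $x_\alpha$ in $A_1$ is odd in $\alpha$, so $(x,A_1)=0$. By \eqref{extremal}, $(\ad x)^2$ kills both $da$ and $A_1$.

Now conjugate by $g$. This takes $\xi\partial_u-x/u^2$ to $\xi\partial_u$, and takes $-\xi\,da+[x,da]/u$ to $-\xi\,da$. It fixes $d+A_0$, by \eqref{flow}. It takes $A_1u$ to a regular term, and likewise $A_ku^k$ for $k\ge2$, because $(\ad x)^3=0$. This proves the first statement, and so $D$ acts on $\sK'$.

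The operator $d+\xi\,d\tau\,\partial_u$ preserves functions that are invariant under the periods of $E^\natural$, and $D_0$ is its conjugate by $e^{(a-z)\xi}$. So $D_0$ is flat and preserves $\Gamma$. Also $A(u+\tau)=e^aA(u)e^{-a}$, so $A$ preserves $\Gamma$. Finally $D$ is flat, since $A$ is a multiple of $dt$ and commutes with $\partial_z+\xi$.
\end{proof}

\begin{lemma}\label{units}
(1) If integers $n_\alpha$ satisfy $\sum n_\alpha\,\alpha\otimes\alpha=0$ then $\prod\theta(a_\alpha)^{2n_\alpha}$ depends only on $S$, and not on $E$.

\noindent (2) Equation \eqref{flow} involves $a$ and $\tau$ only through these products. In particular, if $E$ moves in a fixed surface $S$ then every constant $x\in\OO^\circ$ is a solution.
\end{lemma}

\begin{proof}
(1) Changing the lift $a$, or the basis of periods, multiplies $\theta(a_\alpha)^2$ by the exponential of a quadratic form in $\alpha$; note that a constant is such a form, as $|\alpha|^2=2$. So the product is a well defined function of $E$. The singular members of a general anticanonical pencil are integral and nodal. Near such a member the smooth locus of the family is $\C^*/q^{\Z}$, where $q$ is a local coordinate, and $a$ is holomorphic in $q$. Disjoint members of $\sL$ meet every curve of the pencil in distinct points, so $\theta(a_\alpha)$ never vanishes. So the product is holomorphic on $\PP^1$, and is constant.

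(2) The products determine the function $\alpha\mapsto d\log\theta(a_\alpha)$ modulo quadratic forms. The form $(h,\alpha)^2$ contributes to $[x,m]$ the term $[x,[h,[h,x]]]=-[h,[x,[x,h]]]$, which is zero.
\end{proof}

\begin{theorem}\label{iso}
Suppose that $d\ge2$, and consider surfaces whose lines cross normally.

\noindent (1) Monodromy maps $\OO^\circ/T$ injectively onto a classically open subset of the space of conjugacy classes of irreducible representations of $\pi_1(S-\bigcup L)$ that take each meridian to a transvection.

\noindent (2) As $S$ varies, the isomonodromic deformations of transvection systems are the solutions of \eqref{flow}, modulo $T$.
\end{theorem}

\begin{proof}
(1) The monodromy is irreducible by Theorem \ref{tannaka}. A transvection system is the canonical extension [De] of its local system, so the map is injective. The canonical extension of a nearby local system is again a trivial bundle, since $H^1(\sO_S)=0$. Its residues are nilpotent of rank one and commute where lines meet. The remaining conditions are open.

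(2) Choose a general anticanonical curve $E$ in each surface. By Proposition \ref{lax} the monodromy on $E$ is constant along a solution, and $\pi_1(E-\bigcup L)\to\pi_1(S-\bigcup L)$ is surjective by the Lefschetz theorem. By (1) there are no other isomonodromic deformations.
\end{proof}

\section{Del Pezzo surfaces of degree one and $E_8$}\label{one}

In this section $d=1$.

\begin{proposition}\label{exist1}
Every $x\in\OO^\circ$ is the residue matrix of a transvection system whose restriction to a smooth fibre of $\pi$ is \eqref{relative}.
\end{proposition}

\begin{proof}
By Lemma \ref{units} we can apply Proposition \ref{lax} to the fibres of $\pi$, with $x$ constant. Near a smooth point of $N_i$ we use the uniformization $\C^*/q^\Z$, with $z$ and $a$ holomorphic at $q=0$.

\emph{The bundle.} Since $x^2$ has rank one, $\sW$ has a filtration $\sW^1\subset\sW^0\subset\sW$ with graded pieces of dimensions $1$, $58$ and $1$. Here $\sW^0$ is defined by $\psi'=0$ and $\sW^1$ by $\psi=\psi'=0$, and $\psi$ identifies $\sW^0/\sW^1$ with $U$. The outer pieces are spanned by $w_+=x^2v/\xi^2u$ and $w_-=x^2v/\xi u^2$, for a suitable $v$.

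A change of the basis of periods, or of the lifts $z$ and $a$, has the form
\[
u'=\lambda u,\qquad \xi'=\lambda^{-1}\xi+\lambda'u,\qquad f'=e^{u(r+h)}f,
\]
where $r$ is a scalar and $h\in\ft$, and it respects $D_0$. Now $1/\xi'u'-1/\xi u$ is regular in $u$, and so is $g(uh)g^{-1}=uh+[x,h]/\xi$. Hence $g'e^{u(r+h)}g^{-1}$ is a power series in $u$ whose coefficients are polynomials in $\xi^{-1}$, and it equals $e^{u(r+h)}$ at $\xi=\infty$. So the change respects $\sK'$, $\sW$ and the filtration. It is the identity on $U$, and $w_\pm$ transforms like $(du)^{\pm1}$.

So the frames $\sW$ define a filtered bundle $\sU$ off the nodes, with graded pieces $\omega$, $U\otimes\sO$, $\omega^{-1}$. A punctured neighbourhood of a node is covered by two charts, which use the lifts $z$ and $z+\tau$. Their frames differ by multiplication by $e^{-u}$, which is a constant automorphism of $\sW$. So $\sU$ extends over the nodes as a filtered bundle.

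The operator $D$ is also independent of the choices. For the difference $\delta$ of two versions of $A$ is independent of $\xi$, and $g\delta g^{-1}$ is regular. So $\delta$ is regular, and therefore lies in $\ft$, since no $a_\alpha$ is a period. Then $[x,\delta]=0$, and so $\delta=0$.

\emph{The poles.} As in \eqref{relative}, the connection is given for $w\in\sW$ by
\[
\nabla w=\bigl(\text{polar part of }(D_0+\tilde A)w\bigr)-\bigl[(dz-da+d\tau\,\partial_u)\hat w\bigr].
\]
Its singular term along $z=a_\mu$ is $-[P_\mu\psi]\,d\log(z-a_\mu)$. It is also logarithmic along the translates of this locus, since $F(z+\tau,u)=e^{-u}F(z,u)$. So
\[
\Res_\mu w=[P_\mu\psi].
\]
This has rank one, or $8$ if $\mu=0$, and it induces $xP_\mu$ on $U$.

The only other poles come from $d\tau=dq/q$. So $\nabla$ is logarithmic along $N_i$, and by Hartogs' theorem this includes the node. At $q=0$ the coefficient of $d\tau$ in $D$ is $\xi\partial_u+c'(u)x$, and $\Gamma$ contains $c'V$ and $c''V$. So this operator kills every $[v]$, modulo $[\Gamma]$. Its conjugate by $g$ acts on $w_\pm$ as $\xi\partial_u$, since $xw_\pm=0$. So it takes $w_+$ to $-w_-$ and takes $w_-$ to $-[c''x^2v]\in[\Gamma]$.

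The residue along $N_i$ is therefore nilpotent of rank one, with image $\C w_-$, and it kills the image of $\Res_\mu$. Since $\Res_\mu w_-=0$, all the conditions of Definition \ref{def2} hold.
\end{proof}

\begin{proposition}\label{unique1}
A transvection system is determined by $(U,(R_L))$.
\end{proposition}

\begin{proof}
We show first that its restriction to $N=N_1$, as a connection with values in the logarithmic $1$-forms of $X$, is determined. On the normalization of $N$, with coordinate $y=e^z$, the bundle is trivial. Call its fibre $\sW$, with filtration $\sW^1\subset\sW^0\subset\sW$. The connection is
\[
d-\kappa\,d\log q-C\,d\log y-\sum_L\Res_L\,d\log(y-y_L),
\]
where $\kappa$ and $C$ are constant. The fibres at $y=0$ and $y=\infty$ are glued by a matrix $e^B$, where $B$ lowers the filtration.

The branches of $N$ are defined by $q/y$ and $y$ near $0$, and by $qy$ and $1/y$ near $\infty$. Comparing the residues along them gives
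\[
\kappa+C=e^B\kappa e^{-B},\qquad \kappa-C-\Sigma=e^{-B}\kappa e^B,
\]
where $\Sigma=\sum\Res_L$. So $C$ is determined by $\kappa$ and $B$, and
\begin{equation}\label{node}
(\ad B)^2\kappa+\tfrac1{12}(\ad B)^4\kappa=-\Sigma.
\end{equation}

Let $w$ span $\sW^1$ and put $w'=\kappa w$. If $w'$ lay in $\sW^0$ then the left side of \eqref{node} would lower the filtration. This would give $\sum R_L=0$ and $x^2=0$, which is false. So
\[
\sW=\C w\oplus U\oplus\C w',\qquad\text{where }U=\sW^0\cap\ker\kappa,
\]
and $\kappa w'=0$. Each $\Res_L$ has the same rank as $R_L$, so induces zero on the outer graded pieces. Since it and $\kappa$ annihilate each other, it is $0\oplus R_L\oplus0$.

Applying \eqref{node} to $w$ gives $B^2w'=0$. So $B^2=0$ and $2B\kappa B=\Sigma$. It follows that $Bw'\in U$, and that $\Sigma$ determines the tensor product of $Bw'$ and $B|_U:U\to\C w$. After rescaling $w$, then, $B$ is determined, and with it the whole restriction to $N$.

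Near $N$ the polar divisor has normal crossings and the residues are nilpotent. Such a connection is locally $d-\sum A_j\,d\log f_j$ with constant commuting nilpotent $A_j$ [De], so a horizontal section over $N$ extends uniquely to a neighbourhood. Apply this to the bundle of homomorphisms from our system to that of Proposition \ref{exist1}. The two are then isomorphic near $N$, and so on a general fibre.

On that fibre they are irreducible, by Theorem \ref{tannaka}. So they differ by a local system of rank one pulled back from an open subset of $\PP^1$. Both have unipotent monodromy about every fibre, so this local system is trivial. Both are the canonical extensions of their local systems in codimension one, and so they are isomorphic.
\end{proof}

Propositions \ref{exist1} and \ref{unique1}, with Theorem \ref{crux} and Lemma \ref{nonempty}, give parts (1) and (4) of Theorem \ref{main} when $d=1$. Part (3) then follows from Theorem \ref{tannaka}. This completes the proof of Theorem \ref{main}.

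\end{document}
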